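\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Complete Sign Reversal of Magnetic Correlations in One- and Two-Dimensional Hubbard Models with Loss and Dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-body loss removes spin singlets from a Fermi-Hubbard system and can turn antiferromagnetic correlations into ferromagnetic ones, but it leaves mobile holes behind.
Here we prove that, with spin-independent dephasing of any positive strength, the reversal is complete on both the infinite chain and the infinite square lattice.
This holds for every interaction strength and loss rate, with no selection of quantum trajectories.
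Starting from the N\'eel state in $d=1,2$ dimensions, the time-averaged correlator between occupied sites reaches its maximum $1/4$ at every fixed distance, with an error $O(\tau^{-1+d/4+\eps})$ at time $\tau$.
The density is asymptotically $\sqrt{\pi/2}\,(8\pi\nu\tau)^{-d/4}$, where $\nu$ is the one-atom diffusion constant, and the surviving atoms form fully polarized domains of diffusive size.
\end{abstract}

\maketitle

Dissipation can select magnetic states that are unfavorable in equilibrium.
For two-component fermions, on-site collisions occur only in the singlet channel, so two-body loss spares fully symmetric spin states \cite{FossFeig12,Sponselee18}.
Nakagawa, Tsuji, Kawakami, and Ueda \cite{Nakagawa20} found that such loss reverses the sign of the magnetic correlations of the Hubbard model, and the effect was later observed in double wells \cite{Honda23}.
In an extended lattice the difficulty lies in the holes.
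In Ref.~\cite{Nakagawa20}, simulations of an eight-site chain showed that the correlator between occupied sites still saturates.
This was attributed to spin-charge separation, and two dimensions, where that argument is unavailable, were left open.

Later work has determined the Liouvillian spectrum of the chain \cite{Nakagawa21}, the decay of one flipped spin in any dimension \cite{Yoshida23}, and constraints from spin conservation \cite{Rosso21}.
It has also treated spin-resolved decay spectra \cite{Li26} and postselected circuits \cite{Wang26}.
For an infinite unpolarized chain, an approximate decoupling of spin and charge predicts saturation, but its validity at asymptotically long times was left open \cite{Rosso23}.
Finite-size steady states do not settle this regime.
As the infinite lattice empties, the correlator becomes a ratio of two vanishing quantities, and their decay rates must be compared.

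In this Letter, we make this comparison rigorously in one and two dimensions.
We add one ingredient to the model of Ref.~\cite{Nakagawa20}: dephasing of the local density, such as that caused by off-resonant light scattering \cite{Sarkar14,Bernier14}.
Its rate may be arbitrarily small, but it must be positive.
We prove that the correlator saturates under the full master equation, and we obtain the exponent and the amplitude of the density decay.
To our knowledge, neither has been proved before for an infinite unpolarized Hubbard system with loss.

The mechanism is a quantum counterpart of segregation in the classical reaction $A+B\to\emptyset$.
There, fluctuations of a conserved difference produce the decay $\tau^{-d/4}$, as predicted in Refs.~\cite{Ovchinnikov78,Toussaint83} and proved by Bramson and Lebowitz \cite{Bramson91,Bramson01}.
Here the conserved field is the spin, whose components do not commute and whose equation of motion does not close.
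Quantum reaction kinetics is usually studied with approximate kinetic or field theories \cite{Perfetto23,Hosseinabadi26}.
Our argument needs no small parameter.

\textit{Model}.--\
We consider fermions on $\mathbb{Z}^d$, $d=1,2$, with
\begin{equation}
H=-t\sum_{\langle x,y\rangle,\sigma}(c_{x\sigma}^\dag c_{y\sigma}+\mathrm{H.c.})+U\sum_xD_x,
\end{equation}
where $D_x=\ell_x^\dag\ell_x$ and $\ell_x=c_{x\up}c_{x\down}$.
Let $n_x$ and $\bm S_x$ be the atom number and the spin at site $x$.
The state obeys
\begin{align}
\frac{d\rho}{d\tau}=&-i[H,\rho]+\gamma\sum_x\left(2\ell_x\rho\ell_x^\dag-\{D_x,\rho\}\right)\notag\\
&-\kappa\sum_x[n_x,[n_x,\rho]].
\label{master}
\end{align}
We allow any real $U$ and any $t,\gamma,\kappa>0$.
The first line is the fermionic model of Ref.~\cite{Nakagawa20}.
The second line preserves the spin SU(2) symmetry and makes a single atom diffuse \cite{Esposito05,Essler26}, with diffusion constant
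\begin{equation}
\nu=t^2/\kappa .
\end{equation}

Initially each site holds one atom, independently prepared in the spin state $[1+p(-1)^x\sigma^z]/2$.
Here $(-1)^x$ is the sublattice sign and $0\le p\le1$.
The nearest-neighbor correlation is then $-p^2/4$.
The case $p=1$ is the N\'eel state, and $p=0$ is the spin-incoherent Mott insulator.
The infinite-volume limit is taken before the long-time limit.

\textit{Saturation of conditional correlators}.--\
Let $P_x$ project onto single occupancy of site $x$, and define
\begin{equation}
\bar C_{\rm proj}(r;T)=\frac{\int_T^{2T}\ev{\bm S_0\cdot\bm S_r}_\tau\,d\tau}{\int_T^{2T}\ev{P_0P_r}_\tau\,d\tau}.
\end{equation}
This is the hole-projected correlator of Ref.~\cite{Nakagawa20}, evaluated on microscope images pooled over hold times in $[T,2T]$.
No condition is imposed on the number of loss events or on the sites between $0$ and $r$.
We also write $n(\tau)=\ev{n_x}_\tau$.
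For a cube $B$, we denote its atom number by $N_B$ and its total-spin quantum number by $j_B$, so that $2j_B\le N_B$.

\textit{Theorem}. Let $d=1$ or $2$.

(i) As $\tau\to\infty$,
\begin{gather}
n(\tau)=[A_p+o(1)]\,(8\pi\nu\tau)^{-d/4},\label{density}\\
A_p=\sqrt{\frac8\pi}\int_0^1\sqrt{1-p^2u^2}\,du .\notag
\end{gather}

(ii) For every $r\ne0$ and $\eps>0$, and all sufficiently large $T$,
\begin{gather}
0\le\frac14-\bar C_{\rm proj}(r;T)\le T^{-1+d/4+\eps},\label{saturation}\\
\frac1T\int_T^{2T}\ev{\bm S_0\cdot\bm S_r}_\tau\,d\tau\ge T^{-d/2-\eps}.\label{positive}
\end{gather}

(iii) If the side $R$ of $B$ satisfies $T^{1/4+\eta}\le R=o(\sqrt T)$ for some $\eta>0$, then
\begin{equation}
\frac{\int_T^{2T}\ev{2j_B}_\tau\,d\tau}{\int_T^{2T}\ev{N_B}_\tau\,d\tau}\longrightarrow1 .
\label{domain}
\end{equation}

For the N\'eel state, $A_1=\sqrt{\pi/2}$, and the nearest-neighbor correlator goes from $-1/4$ to $+1/4$.
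Equation~\eqref{positive} shows that the sign is reversed even without the projection.
Equation~\eqref{domain} shows that the polarization extends up to the diffusion length.
Neither $U$ nor $\gamma$ appears in Eq.~\eqref{density}.

\textit{Ferromagnetic domains from conserved spin fluctuations}.--\
We describe the idea here and give the complete proof in the Supplemental Material.
A region of linear size $\sqrt{\nu\tau}$ initially carries a random spin of order $(\nu\tau)^{d/4}$.
Loss cannot remove this spin, and diffusion has not yet carried it away at time $\tau$.
If all other atoms are lost, the density is twice the modulus of a Gaussian vector field, whose mean gives Eq.~\eqref{density}.

The double occupancy $D=\ev{D_x}$ obeys the exact relation
\begin{equation}
dn/d\tau=-4\gamma D .
\label{rate}
\end{equation}
Singlets at short distance feed the double occupancy, so their density is of order $n/\tau$.
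Pairs of any spin have density of order $n^2$.
The singlet fraction should therefore be of order $1/(n\tau)$, in agreement with Eq.~\eqref{saturation}.
This reasoning makes no use of the ordering of atoms along a line.

The main obstacle is that collisions also transport spin.
We bound the collisional spin current by $\sqrt{Dg_*}$, where $g_*$ is the density of close pairs.
With the trivial estimate $g_*\lesssim n$, this bound is as large as the diffusive current and yields only some small decay exponent.
We improve it by showing that the atoms do not cluster.
For the total density, all terms that could enhance bunching involve singlets, and these are rare by Eq.~\eqref{rate}.
Thus any power-law bound on $n$ gives a strictly better one on $g_*$, which in turn improves the bound on $n$.
The iteration converges to the exponent $d/4$, where the collisional current is negligible.

\textit{Summary and future perspectives}.--\
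We have proved that loss and dephasing together completely reverse the magnetic correlations of the infinite Fermi-Hubbard model in one and two dimensions.
Spin-charge separation is therefore not necessary for saturation.
Equation~\eqref{density} has no adjustable parameter once $\nu$ is known, and it can be tested by counting atoms.

Several questions remain.
First, our estimates are not uniform as $\kappa\to0$, and the model without dephasing is not covered.
Second, statements (ii) and (iii) involve a time average, which we have not removed.
Third, the picture above suggests the same laws for $d=3$, but our bound on the collisional current is too weak there.
Finally, the bosonic loss of Ref.~\cite{Nakagawa20} does not conserve spin and requires a different argument.

\begin{thebibliography}{99}
\bibitem{FossFeig12} M. Foss-Feig, A. J. Daley, J. K. Thompson, and A. M. Rey, Phys. Rev. Lett. \textbf{109}, 230501 (2012).
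\bibitem{Sponselee18} K. Sponselee \textit{et al.}, Quantum Sci. Technol. \textbf{4}, 014002 (2018).
\bibitem{Nakagawa20} M. Nakagawa, N. Tsuji, N. Kawakami, and M. Ueda, Phys. Rev. Lett. \textbf{124}, 147203 (2020).
\bibitem{Honda23} K. Honda \textit{et al.}, Phys. Rev. Lett. \textbf{130}, 063001 (2023).
\bibitem{Nakagawa21} M. Nakagawa, N. Kawakami, and M. Ueda, Phys. Rev. Lett. \textbf{126}, 110404 (2021).
\bibitem{Yoshida23} H. Yoshida and H. Katsura, Phys. Rev. A \textbf{107}, 033332 (2023).
\bibitem{Rosso21} L. Rosso, D. Rossini, A. Biella, and L. Mazza, Phys. Rev. A \textbf{104}, 053305 (2021).
\bibitem{Li26} D. Li, K. Lu, M. Xu, X.-P. Jiang, and L. Pan, arXiv:2611.41172.
\bibitem{Wang26} R. Wang, E. J. K\"onig, and W.-H. Kao, arXiv:2612.17337.
\bibitem{Rosso23} L. Rosso, A. Biella, J. De Nardis, and L. Mazza, Phys. Rev. A \textbf{107}, 013303 (2023).
\bibitem{Sarkar14} S. Sarkar, S. Langer, J. Schachenmayer, and A. J. Daley, Phys. Rev. A \textbf{90}, 023618 (2014).
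\bibitem{Bernier14} J.-S. Bernier, D. Poletti, and C. Kollath, Phys. Rev. B \textbf{90}, 205125 (2014).
\bibitem{Ovchinnikov78} A. A. Ovchinnikov and Ya. B. Zeldovich, Chem. Phys. \textbf{28}, 215 (1978).
\bibitem{Toussaint83} D. Toussaint and F. Wilczek, J. Chem. Phys. \textbf{78}, 2642 (1983).
\bibitem{Bramson91} M. Bramson and J. L. Lebowitz, J. Stat. Phys. \textbf{62}, 297 (1991).
\bibitem{Bramson01} M. Bramson and J. L. Lebowitz, Ann. Appl. Probab. \textbf{11}, 121 (2001).
\bibitem{Perfetto23} G. Perfetto, F. Carollo, J. P. Garrahan, and I. Lesanovsky, Phys. Rev. Lett. \textbf{130}, 210402 (2023).
\bibitem{Hosseinabadi26} H. Hosseinabadi and R. Moessner, arXiv:2609.09305.
\bibitem{Esposito05} M. Esposito and P. Gaspard, Phys. Rev. B \textbf{71}, 214302 (2005).
\bibitem{Essler26} F. H. L. Essler and P. Penc, arXiv:2607.25938.
\bibitem{NVZ11} B. Nachtergaele, A. Vershynina, and V. A. Zagrebnov, Contemp. Math. \textbf{552}, 161 (2011).
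\bibitem{Barthel12} T. Barthel and M. Kliesch, Phys. Rev. Lett. \textbf{108}, 230504 (2012).
\bibitem{Kliesch13} M. Kliesch, C. Gogolin, and J. Eisert, arXiv:1306.0716, Theorem 2 and the section on fermions.
\bibitem{Kipnis99} C. Kipnis and C. Landim, \textit{Scaling Limits of Interacting Particle Systems} (Springer, 1999).
\bibitem{Norris86} J. Norris, Lect. Notes Math. \textbf{1204}, 101 (1986).
\bibitem{Liggett85} T. M. Liggett, \textit{Interacting Particle Systems} (Springer, 1985).
\bibitem{Chen11} L. H. Y. Chen, L. Goldstein, and Q.-M. Shao, \textit{Normal Approximation by Stein's Method} (Springer, 2011).
\end{thebibliography}

\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\begin{center}
{\large Supplemental Material}
\end{center}

\section{Notation and basic identities}

Throughout, $T$ is large and $\eps>0$ is arbitrarily small.
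We write $X\lesssim Y$ for $X\le CY$.
The constant may depend on the couplings, on $\eps$ and other exponents, and on fixed displacements, but not on times or on the lengths $R$ and $\lambda$ below.
A window is an interval $I=[\alpha T,\beta T]$ with fixed $0<\alpha<\beta$, and $I'$ is any window containing $I$ in its interior.
We omit $d\tau$ in time integrals and set $\tau_0=T^{1/8}$.
The lattice Laplacian is $\Delta$, and $|\nabla^jf|(x)$ is the largest modulus of a $j$th difference of $f$ within distance $10$ of $x$.
The sum of the moduli of the entries or coefficients of an object is denoted by $|\cdot|_1$.

\textit{Generator}.--\
The Heisenberg generator is $\cL=\cL_0+\cL_I$, where $\cL_0$ contains hopping and dephasing.
With $\zeta=\gamma-iU$,
\begin{gather}
\cL_IO=\sum_x\left(\zeta\,\ell_x^\dag[O,\ell_x]+\zeta^*[\ell_x^\dag,O]\,\ell_x\right),\label{LI}\\
\cL(A^\dag B)=(\cL A)^\dag B+A^\dag\cL B+\sum_x\left(2\gamma[\ell_x,A]^\dag[\ell_x,B]+2\kappa[n_x,A]^\dag[n_x,B]\right).\label{product}
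\end{gather}
In particular, $\cL_In_x=-4\gamma D_x$ and $\cL_I\bm S_x=0$.
We use the seminorm $\|A\|_\tau=\ev{A^\dag A}_\tau^{1/2}$.
The state is invariant under a unit translation combined with a spin flip, so expectations of SU(2)-invariant operators are translation invariant.
This gives Eq.~\eqref{rate}.
For $0\le a\le d/4$ we consider the hypothesis
\begin{equation}
\mathrm H(a):\qquad n(\tau)\lesssim\tau^{-a}\quad(\tau\ge1).
\end{equation}
It implies $\int_ID\lesssim T^{-a}$, and $\mathrm H(0)$ is trivially true.

\textit{Pair densities}.--\
Let $A^0_{xy}=(c_{x\up}c_{y\down}-c_{x\down}c_{y\up})/\sqrt2$, and let $A^{1,2,3}_{xy}$ be the three normalized triplet combinations.
Then $\sum_\alpha A_{xy}^{\alpha\dag}A^\alpha_{xy}=\no{n_xn_y}$ and $A^0_{xx}=\sqrt2\ell_x$.
For $x\neq y$ we have $A_{xy}^{0\dag}A^0_{xy}=n_xn_y/4-\bm S_x\cdot\bm S_y$.
Define
\begin{equation}
g_r=\ev{\no{n_0n_r}},\qquad g^s_r=\|A^0_{0r}\|^2,\qquad Q_r=\ev{D_0n_r}.
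\end{equation}
They satisfy $g_r^s\le g_r\le2n$, $Q_r\le2D$, and $g_0=g_0^s=Q_0=2D$.
For any such function $X$ we write
\begin{equation}
X_*=\sum_{|r|\le6}X_r,\qquad [X]_R=R^{-d}\sum_re^{-|r|/2R}X_r .
\end{equation}

\textit{Locality}.--\
We use the following known property of bounded finite-range Lindblad generators \cite{NVZ11,Barthel12,Kliesch13}.
Truncating the generator at distance $l$ from the support of a local observable changes its evolution up to time $s$ by $O(l^{d-1}e^{vs-l})$ in norm, for a constant $v$.
This applies to even fermionic observables, since all our Hamiltonian terms and jump operators are even, and it defines the infinite-volume dynamics.
Apply it to two observables at distance $l$ and to their product.
Since the initial state is a product state, their covariance at time $s$ is $O(\min\{1,e^{vs-l/4}\})$.
For translates $O_x$ of an even local observable, it follows that
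\begin{equation}
\mathrm{Var}_s\Big(\sum_xa_xO_x\Big)\lesssim(1+s)^d\sum_xa_x^2 .
\label{LR}
\end{equation}

\textit{Corrected densities}.--\
For a one-particle matrix $M$, we have $\cL_0(c^\dag Mc)=c^\dag(\cL_1M)c$ with
\begin{equation}
\cL_1M=i[h,M]-\kappa\sum_z[\Pi_z,[\Pi_z,M]].
\end{equation}
Here $h$ is the hopping matrix and $\Pi_z$ projects onto site $z$.
The last term multiplies entries between different sites by $-2\kappa$.
We use correctors, as in the theory of hydrodynamic limits \cite{Kipnis99}.
For a real function $f$, regarded as a diagonal matrix, set $M[f]=f+M_1[f]+M_2[f]+M_3[f]$, where
\begin{equation}
2\kappa M_1[f]=i[h,f],\qquad 2\kappa M_2[f]=i[h,M_1[f]]-\nu\Delta f,\qquad 2\kappa M_3[f]=i[h,M_2[f]]-M_1[\nu\Delta f].
\end{equation}
Each commutator with $h$ adds one difference, so $M_j$ is Hermitian, has range $j$, and has entries $O(|\nabla^jf|)$.
All three have zero diagonal.
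Indeed, $M_1$ and $M_3$ connect opposite sublattices, and the diagonal of $[h,[h,f]]$ is $-2t^2\Delta f$.
Substitution gives
\begin{equation}
\cL_1M[f]=M[\nu\Delta f]+E[f],\qquad E[f]=i[h,M_3[f]]-M_2[\nu\Delta f]-M_3[\nu\Delta f]=O(|\nabla^4f|).
\label{corrector}
\end{equation}

\textit{Exponentials}.--\
For $|V-1|_1<\infty$, let $\Gamma(V)=\no{e^{c^\dag(V-1)c}}$.
It satisfies $c_i\Gamma(V)=\Gamma(V)(Vc)_i$ and $\Gamma(e^M)=e^{c^\dag Mc}$.
Dephasing is $\kappa\sum_z\partial_\vartheta^2$, at $\vartheta=0$, of conjugation by $e^{i\vartheta n_z}$.
This conjugation replaces $V$ by $e^{i\vartheta\Pi_z}Ve^{-i\vartheta\Pi_z}$.
Together with Eq.~\eqref{LI}, we obtain for time-dependent $V$
\begin{align}
(\partial_s+\cL)\Gamma(V)={}&\no{\Big[c^\dag(\partial_sV+\cL_1V)c+\kappa\sum_z\big(c^\dag\, i[\Pi_z,V]\,c\big)^2\Big]\Gamma(V)}\notag\\
&+\sum_x\Big[\zeta\,\ell_x^\dag\Gamma(V)(\ell_x-\ell_x^V)+\zeta^*(\ell_x-\ell_x^{V^\dag})^\dag\Gamma(V)\ell_x\Big],
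\label{Gamma}
\end{align}
where $\ell_x^V=(Vc)_{x\up}(Vc)_{x\down}$.
In the first line, $\Gamma(V)$ stands between the creation and the annihilation operators.
All sums converge in norm, so the identity extends from finitely supported $V-1$ by approximation.

\section{Pairs at a fixed distance}

\textit{Lemma 1}. For fixed $r$ and fixed $r'\ne0$,
\begin{equation}
\int_Ig_r^s\lesssim T^\eps\Big(\int_{I'}D+T^{-2}\Big),\qquad
\int_Ig_r\lesssim T^\eps\Big(\int_{I'}(g_{r'}+D)+T^{-2}\Big).
\label{L1}
\end{equation}

\textit{Proof}.
We propagate smallness along the drift and the noise, in the spirit of Norris's lemma \cite{Norris86}.
Consider combinations $A$ of the operators $c_{x\sigma}c_{y\sigma'}$ with $|A|_1<\infty$.
They commute with all $\ell_x$, so Eq.~\eqref{LI} gives $\|\cL_IA\|\lesssim|A|_1\sqrt D$.
The map $\mathcal K=\cL_0+q[n_z,\cdot\,]$, with $q=0$ or $1$, is bounded on this space.
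Fix $A$, and let $A_s=e^{(\tau+u-s)\mathcal K}A$ for $\tau\le s\le\tau+u$, where $u\le1$.
By Eq.~\eqref{product},
\begin{equation}
\frac d{ds}\|A_s\|_s^2=2\,\mathrm{Re}\ev{A_s^\dag\cL_IA_s}-2q\,\mathrm{Re}\ev{A_s^\dag[n_z,A_s]}+2\kappa\sum_y\|[n_y,A_s]\|_s^2\ge-C\|A_s\|_s^2-CD .
\end{equation}
The last step completes the square in $[n_z,A_s]$ and uses $\kappa>0$.
Hence $\|e^{u\mathcal K}A\|_\tau^2\lesssim\|A\|_{\tau+u}^2+\int_\tau^{\tau+1}D$.

For each $m$, a finite-difference formula gives $\mathcal KA=u^{-1}\sum_{j=0}^mb_je^{ju\mathcal K}A+O(u^m)$ in the norm $|\cdot|_1$, with constants $b_j$.
Taking $u=T^{-\eps}$ and $m\ge2/\eps$, we obtain
\begin{equation}
\int_I\|\mathcal KA\|^2\lesssim T^{2\eps}\int_{I'}(\|A\|^2+D)+T^{-2}.
\label{propagate}
\end{equation}

Let $F=D$ or $F=g_{r'}+D$.
Call a finite combination $A$ controlled if $\int_I\|A\|^2\lesssim T^\eps(\int_{I'}F+T^{-2})$ for all $\eps$, $I$, and $I'$.
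Controlled operators form a vector space.
By Eq.~\eqref{propagate}, this space is invariant under $\cL_0$ and under every $[n_z,\cdot\,]$.
Polynomials in the latter maps isolate the part of $A$ that belongs to a given unordered pair of sites.
Thus, if $A_{xy}^\alpha\neq0$ is controlled, so is $A^\alpha_{x'y}$ for every neighbor $x'$ of $x$.

The operator $\ell_0$ is controlled, and hence so are all singlet operators.
For $F=g_{r'}+D$, the triplet operators $A^\alpha_{0r'}$ are controlled too.
Any two unordered pairs of distinct sites are connected by single hops through such pairs, so all triplet operators are then controlled. $\square$

\section{Pairs at a large distance}

\textit{Lemma 2}. Let $X=g$ or $g^s$. There is $r_\eps$ such that, for $R\ge r_\eps$,
\begin{equation}
\int_IR^{-d}\sum_{|r|\le2R}X_r\lesssim R^\eps\Big(\int_{I'}\sum_{|r|\le r_\eps}X_r+\mathcal E\Big),\qquad
\mathcal E=R^2\int_{I'}\Big([Q]_R+\frac{[g]_R}T\Big).
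\label{L2}
\end{equation}

\textit{Proof}.
For $d=1$, take $\phi(r)=Re^{-|r|/R}$ and $k(r)=1/R$.
For $d=2$, take $\phi(r)=R^{-\eps}K_\eps(|r|/R)$, $\phi(0)=1$, and $k(r)=1/R+1/|r|$.
Here $K_\eps$ is the modified Bessel function, so the continuum Laplacian of $\phi$ is $(R^{-2}+\eps^2|r|^{-2})\phi$.
Its asymptotics at zero and infinity give $|K_\eps^{(j)}(z)|\lesssim(1+1/z)^jK_\eps(z)$.
In both dimensions, once $|r|$ and $R$ are large,
\begin{equation}
\Delta\phi\gtrsim k^2\phi,\qquad|\nabla^j\phi|\lesssim k^j\phi\quad(0\le j\le4).
\label{phi}
\end{equation}
Moreover, $|\nabla\phi|\lesssim1$ and $\phi\lesssim R^{2-d}e^{-|r|/2R}$ everywhere, and $k^2\phi\gtrsim R^{-d-\eps}$ for $0<|r|\le2R$.

Define the two-particle kernel $K=\sum_{u,v}\phi(u-v)M[\delta_u]\otimes M[\delta_v]$ and its expectation per site,
\begin{equation}
\mathcal O=\sum_{y,x',y'}K(0,y;x',y')\sum_\alpha\ev{A^{\alpha\dag}_{0y}A^\alpha_{x'y'}} .
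\end{equation}
Here $\alpha=0$ if $X=g^s$, and $\alpha$ runs over all four channels if $X=g$.
The diagonal entries of $K$ are $\phi(x-y)$.
The others are $O(|\nabla\phi|(x-y))$ and vanish unless $|x-x'|,|y-y'|\le3$.
In particular, $|\mathcal O|\lesssim R^2[g]_R$.

By translation invariance, $\cL_0$ can be transferred to the kernel.
It acts there as $\cL_1\otimes1+1\otimes\cL_1$, plus multiplication of each entry by $-2\kappa(\delta_{xy}+\delta_{x'y'}-\delta_{xy'}-\delta_{x'y})$.
By Eq.~\eqref{corrector}, the first part produces the diagonal kernel $2\nu\Delta\phi$, up to finite-range entries $O(|\nabla^3\phi|)$.
The second part vanishes on the diagonal and away from contact, so it produces finitely many bounded entries per site.

On the diagonal entries, $\cL_I$ contributes $O(\sum_r\phi(r)Q_r)$, because $\cL_In_x=-4\gamma D_x$, $\cL_I\bm S_x=0$, and $\cL_ID_x=-2\gamma D_x$.
On the others we use $\cL_I(A^\dag B)=(\cL_IA)^\dag B+A^\dag\cL_IB$, which holds for pair annihilators.
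For $x\ne y$, the operator $\cL_IA^\alpha_{xy}$ is a combination of $c_x^\dag c_y\ell_x$ and $c_y^\dag c_x\ell_y$.
Hence $\|\cL_IA^\alpha_{xy}\|^2\lesssim Q_{x-y}+Q_{y-x}$, which also holds for $x=y$.
These entries therefore give terms $|\nabla\phi|(r)\sqrt{X_rQ_{r'}}$ with $|r'\pm r|\le6$.
For large $|r|$ and any $\delta>0$, such a term is at most $\delta k^2\phi(r)X_r+C\delta^{-1}\phi(r')Q_{r'}$.
For bounded $|r|$ it is $O(X_r+X_0)$.

We choose $\delta$ small and then $r_\eps$ large.
By Eq.~\eqref{phi}, the Laplacian absorbs both $\delta k^2\phi$ and $|\nabla^3\phi|$ for $|r|>r_\eps$.
Thus
\begin{equation}
\frac{d\mathcal O}{d\tau}\ge c\sum_{|r|>r_\eps}k^2\phi\,X_r-C\sum_{|r|\le r_\eps}X_r-CR^2[Q]_R
\end{equation}
with $c>0$.
Multiply by a nonnegative cutoff that equals one on $I$, is supported in $I'$, and has derivative $O(1/T)$.
Integration by parts gives Eq.~\eqref{L2}. $\square$

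\section{Absence of clustering}

\textit{Lemma 3}. Assume $\mathrm H(a)$ with $a>0$. For $T^{1/4}\le R\le T^{1/3}$,
\begin{equation}
\int_I(g_*+[g]_R)\lesssim T^{1-a-a/70},\qquad\int_I[Q]_R\lesssim T^{-a-a/70}+T^{1-a}R^{-d-2}.
\label{L3}
\end{equation}

\textit{Proof}.
We first derive an inequality for factorial moments, analogous to the negative correlations of the exclusion process \cite{Liggett85}.
Let $w>0$ satisfy $\sum w\lesssim1$ and $|\nabla^jw|\lesssim\lambda^{-j}w$ for $0\le j\le4$.
If $\lambda\ge\lambda_0$, a large constant, then $M=M[w]$ obeys $w/2\le M\le2w$ as a matrix.
The operator $W_k=\no{(c^\dag Mc)^k}$ has the kernel $M^{\otimes k}$.
It is therefore positive, bounded, and comparable to $\no{N(w)^k}$, where $N(w)=\sum_xw(x)n_x$.

Put $V=1+uM$ in Eq.~\eqref{Gamma} and take the coefficient of $u^k/k!$.
We have $\ell_x^V=\ell_x+u\ell_x^{(1)}+u^2\ell_x^{(2)}$.
Here $\ell_x^{(1)}-2w(x)\ell_x$ and $\ell_x^{(2)}-w(x)^2\ell_x$ are combinations of singlet annihilators of range at most $6$, with coefficients $O(w(x)/\lambda)$.
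The second line of Eq.~\eqref{Gamma} thus contributes at most
$-4\gamma k\sum_xw(x)\ev{\ell_x^\dag W_{k-1}\ell_x}+C\lambda^{-1}g^s_*$.

In the quartic term, write $i[\Pi_z,M]=|z\rangle\langle v|+|v\rangle\langle z|$, where $v$ is supported within distance $3$ of $z$ and $|v|\lesssim w(z)/\lambda$.
For $v\neq0$, this matrix equals $|v_+\rangle\langle v_+|-|v_-\rangle\langle v_-|$ with $v_\pm=(|v|^{1/2}\delta_z\pm|v|^{-1/2}v)/\sqrt2$.
Let $a_{\pm\sigma}$ annihilate these unnormalized orbitals, and let $N_\pm=\sum_\sigma a_{\pm\sigma}^\dag a_{\pm\sigma}$.
Since $\no{N_+N_-W_{k-2}}\ge0$,
\begin{equation}
\no{(N_+-N_-)^2W_{k-2}}\le2\sum_\pm(a_{\pm\up}a_{\pm\down})^\dag W_{k-2}\,a_{\pm\up}a_{\pm\down}.
\end{equation}
Only singlets appear on the right, and its expectation is $O(|v|^2g_*^s)$.
Altogether,
\begin{equation}
\frac d{ds}\ev{W_k}\le k\ev{\no{c^\dag(\partial_sM+\cL_1M)c\,W_{k-1}}}-4\gamma k\sum_xw(x)\ev{\ell_x^\dag W_{k-1}\ell_x}+C\lambda^{-1}g_*^s .
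\label{moment}
\end{equation}

Let $e_\lambda(x)=\lambda^{-d}\exp(-\sqrt{1+|x|^2/\lambda^2})$ and $F_k(\lambda,\tau)=\ev{\no{N(e_\lambda)^k}}_\tau$.
The function $w=e^{(\tau-s)\nu\Delta}e_\lambda$ satisfies the assumptions above, since convolution with a probability kernel preserves them.
By Eq.~\eqref{corrector}, $\partial_sM+\cL_1M=E[w]\le C\lambda^{-4}M$.

We also have $e^{u\nu\Delta}e_\lambda\lesssim e_{\lambda'}$ whenever $\lambda'\ge\lambda$ and $\lambda'^2$ is comparable to $\lambda^2+u$.
For $u\lesssim\lambda^2$, this follows from $|\Delta e_\lambda|\lesssim\lambda^{-2}e_\lambda$.
Otherwise it follows by convolution, since the heat kernel is $O(u^{-d/2}e^{-C|x|/\sqrt u})$ for any fixed $C$.
For such $\lambda'$ and $u\le\lambda^4$, Gr\"onwall's inequality gives
\begin{equation}
F_k(\lambda,\tau)\lesssim F_k(\lambda',\tau-u)+\lambda^{-1}\int_{\tau-u}^\tau g_*^s .
\label{step}
\end{equation}

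Set $\Lambda=\sqrt T/4$ and $\varrho=N(e_\Lambda)$.
This operator is bounded, so $\varrho^9\lesssim\ev\varrho^9+(\varrho-\ev\varrho)^2$ and $\varrho^9\lesssim\no{\varrho^9}+\Lambda^{-d}\varrho$.
By Eq.~\eqref{LR},
\begin{equation}
F_9(\Lambda,\tau_0)\lesssim\tau_0^{-9a}+(\tau_0/\Lambda)^d\lesssim T^{-9a/8}.
\end{equation}
Lemma 1, summed over dyadic windows, gives $\int_{\tau_0}^{2T}g^s_*\lesssim T^{\eps-a/8}$.
For $T/2\le\tau\le2T$, use Eq.~\eqref{step} with $\lambda=\lambda'=\Lambda$ and $u=\tau-\tau_0$.
Since $a\le1/2$, this yields $\ev{\varrho^9}_\tau\lesssim T^{\eps-9a/8}$.
By H\"older's inequality,
\begin{equation}
F_2(\Lambda,\tau)\le\ev\varrho^{7/8}\ev{\varrho^9}^{1/8}\lesssim T^{\eps-a-a/64}.
\end{equation}

To reach any $\lambda\in[\lambda_0,\Lambda]$, iterate Eq.~\eqref{step} with $k=2$, $\lambda'=\min(\lambda^2,\Lambda)$, and $u=\lambda'^2$.
There are $O(\log\log T)$ steps, so the constants multiply to a power of $\log T$.
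The total time shift is less than $T/4$.
After integration over $\tau\in[T,2T]$, each error term is at most $C(u/\lambda)T^{\eps-a}\lesssim T^{3/4+\eps-a}$.
Covering $I$ by finitely many dyadic windows, we conclude that
\begin{equation}
\int_IF_2(\lambda,\tau)\lesssim T^{1-a-a/70}\qquad(\lambda_0\le\lambda\le2T^{1/3}).
\label{F2}
\end{equation}
Since $\sum_xe_\lambda(x)e_\lambda(x+r)\gtrsim e_\lambda(r)$, we have $g_*\lesssim F_2(\lambda_0,\tau)$ and $[g]_R\lesssim F_2(2R,\tau)$.
This proves the first bound.

For the second bound, use Eq.~\eqref{moment} with $k=2$ and the time-independent function $w=e_{2R}$.
The loss term controls $Q$:
\begin{equation}
[Q]_R\lesssim\sum_xw(x)\ev{\ell_x^\dag W_1\ell_x}+R^{-d}D .
\end{equation}
The remainder $E[w]$ contributes $O(R^{-4}F_2)=O(F_2/T)$.
With $\tilde N(f)=c^\dag M[f]c$, translation invariance and summation by parts give
\begin{equation}
\ev{\no{\tilde N(\Delta w)\tilde N(w)}}=-\sum_{i=1}^d\|\tilde N(\nabla_iw)\|^2-\tfrac12\ev{c^\dag\{M[\Delta w],M[w]\}c}\le CR^{-d-2}n .
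\end{equation}
Integrating against a cutoff as in Lemma 2, we obtain
$\int_I[Q]_R\lesssim\int_{I'}(F_2/T+R^{-d-2}n+R^{-1}g_*^s)$.
Equation~\eqref{F2} and Lemma 1 complete the proof. $\square$

\section{Diffusion of the spin}

For a cube $B$ of side $R$, let $\mu(\tau)=2\ev{j_B}_\tau/R^d$.

\textit{Lemma 4}. Assume $\mathrm H(a)$ with $a\ge0$, and let $T^{1/4}\le R\le T^{1/2}$. Then
\begin{equation}
\frac1T\int_T^{2T}|\mu-\mu_0|\lesssim b+T^{-1/2-a/8}+Z,\qquad b=(T^{-a}R^{-d})^{1/2},\qquad Z=T^{-1/2}\int_{\tau_0}^{2T}\sqrt{Dg_*},
\label{L4}
\end{equation}
for a function $\mu_0(\tau)\lesssim T^{-d/4}$.
If $R=o(\sqrt T)$, then $\mu_0(\tau)=[A_p+o(1)](8\pi\nu\tau)^{-d/4}$ uniformly on $[T,2T]$.

\textit{Proof}.
For a unit vector $\bm e$, let $S(f)=\sum_xf(x)\,\bm e\cdot\bm S_x$.
Set $f_0=1_B/R^d$ and $f_u=e^{u\nu\Delta}f_0$.
In the spin-$j$ representation, the average of $|\bm e\cdot\bm S|$ over directions is the scalar $(2j+1)^{-1}\sum_{m=-j}^j|m|$, which lies in $[j/2,j/2+1/4]$.
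Denoting this average by a bar, we have
\begin{equation}
\mu(\tau)=4\,\overline{\ev{|S(f_0)|}_\tau}+O(R^{-d}),\qquad\text{and we define}\qquad\mu_0(\tau)=4\,\overline{\ev{|S(f_{\tau-\tau_0})|}_0}.
\end{equation}
Note that $0\le f_u\le R^{-d}\le b$.
Standard heat-kernel bounds and the energy identity for the heat equation give
\begin{equation}
\sum|\nabla^jf_u|\lesssim\frac{(1+u)^{-(j-1)/2}}{(R^2+u)^{1/2}}\quad(j\ge1),\qquad
\sum|\nabla f_u|^2\lesssim u^{-1-d/2},\qquad
\int_0^\infty\sum|\nabla f_u|^2du\lesssim R^{-d}.
\label{heat}
\end{equation}

We next smooth the absolute value.
Let $\chi$ be an even Schwartz probability density whose Fourier transform is supported in $[-1,1]$.
Let $\Phi$ be the convolution of $|y|$ with $b^{-1}\chi(y/b)$.
Then $|\Phi(y)-|y||\lesssim b$, $|\Phi'|\le1$, and
\begin{equation}
\Phi(y)=\Phi(0)+\int_{-1/b}^{1/b}\frac{1+i\theta y-e^{i\theta y}}{\theta^2}\,\omega(\theta)\,d\theta,\qquad\int|\omega|\,d\theta\lesssim\frac1b .
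\label{Phi}
\end{equation}

\textit{Late times}.
For $\tau_0\le s\le\tau$, put $f=f_{\tau-s}$, $M=M[f]\otimes\bm e\cdot\bm\sigma/2$, and $Y=c^\dag Mc$.
Then $\partial_sM+\cL_1M=E$, where $E=E[f]\otimes\bm e\cdot\bm\sigma/2$.
Apply Eq.~\eqref{Gamma} to $V=e^{i\theta M}$ with $|\theta|\le1/b$.
The operator $\Gamma(V)=e^{i\theta Y}$ is unitary.
Since $f\le b$, the absolute row and column sums of $e^{iuM}$ are bounded for $|u|\le1/b$.
Duhamel's formula for the first and second derivatives of an exponential therefore gives
\begin{equation}
|\partial_sV+\cL_1V-i\theta E|_1\lesssim\theta^2\Big(\sum|\nabla f|^2+b\sum|\nabla^4f|\Big),\qquad|[\Pi_z,V]|_1\lesssim|\theta|\,|\nabla f|(z).
\end{equation}

Quantize the spin along $\bm e$, which leaves $\ell_x$ unchanged.
Then
\begin{equation}
[c_{y\up}c_{y'\down},Y]=\tfrac12(M[f]c)_{y\up}c_{y'\down}-\tfrac12c_{y\up}(M[f]c)_{y'\down}.
\end{equation}
For $y$ and $y'$ near $x$, every coefficient is $O(|\nabla f|(x))$, since the diagonal parts combine into $[f(y)-f(y')]/2$.
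Applying this once and twice, and expanding $\ell_x^V=e^{-i\theta Y}\ell_xe^{i\theta Y}$ in $\theta$, we find
\begin{equation}
\|[\ell_x,Y]\|\lesssim|\nabla f|(x)\sqrt{g_*},\qquad|\ell_x^V-\ell_x-i\theta[\ell_x,Y]|_1\lesssim\theta^2|\nabla f|^2(x).
\end{equation}

Define
\begin{equation}
\mathcal B[O]=\sum_{ij}E_{ij}c_i^\dag Oc_j-\sum_x\left(\zeta\,\ell_x^\dag O[\ell_x,Y]+\zeta^*[\ell_x,Y]^\dag O\ell_x\right),
\end{equation}
so that $(\partial_s+\cL)Y=\mathcal B[1]$.
Every remainder in Eq.~\eqref{Gamma} consists of terms $c_i^\dag Oc_j$ with $O$ of operator norm at most one, whose expectations are at most $n$ in modulus.
Hence
\begin{equation}
\frac d{ds}\ev{e^{i\theta Y}}=i\theta\ev{\mathcal B[e^{i\theta Y}]}+O\Big(\theta^2n\sum|\nabla f|^2+\theta^2nb\sum|\nabla^4f|\Big).
\end{equation}
When this is inserted into Eq.~\eqref{Phi}, the main terms add up to $\ev{\mathcal B[\Phi'(Y)]}$.
Since $|\Phi'|\le1$, the Cauchy-Schwarz inequality yields
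\begin{equation}
\Big|\frac d{ds}\ev{\Phi(Y)}\Big|\lesssim\sqrt{Dg_*}\sum|\nabla f|+n\sum|\nabla^4f|+\frac nb\sum|\nabla f|^2 .
\end{equation}
Integrate over $s\in[\tau_0,\tau]$ using Eq.~\eqref{heat}, treating $s<\tau/2$ and $s>\tau/2$ separately.
The last two terms give $O(T^{-a}/R+T^{-a}R^{-d}/b)=O(b)$.
After averaging over $\tau\in[T,2T]$, the first gives $O(Z)$.

\textit{Removal of the correctors}.
At a fixed time, interpolate linearly between $f$ and $M[f]$.
The same computation applies, now with only the term $\partial V$ of Eq.~\eqref{Gamma} and with $M[f]-f$ in place of $E[f]$.
It gives $|\ev{\Phi(Y)}-\ev{\Phi(S(f))}|\lesssim n\sum|\nabla f|$.
This is $O(b)$ at $s=\tau$ and $O(T^{-1/2-a/8})$ at $s=\tau_0$.

\textit{Early times}.
For $0\le s\le\tau_0$, keep $f=f_{\tau-\tau_0}$ fixed and take $Y=S(f)$.
This operator commutes with all jump operators and with all $D_x$.
With $J=i[H,Y]$, expanding the phase on each bond gives
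\begin{equation}
\cL e^{i\theta Y}=e^{i\theta Y}\Big[i\theta J+O\Big(\theta^2\sum|\nabla f|^2\Big)\Big],\qquad\text{and hence}\qquad
\Big|\frac d{ds}\ev{\Phi(Y)}\Big|\lesssim\|J\|_s+\frac1b\sum|\nabla f|^2 .
\end{equation}
The operator $J$ is a sum of bond currents weighted by first differences of $f$.
The mean currents have period two, so summation by parts gives $|\ev J|\lesssim\sum|\nabla^2f|\lesssim1/T$.
By Eq.~\eqref{LR}, $\|J\|_s\lesssim(1+s)^{d/2}T^{-1/2-d/4}$.
The total change is therefore $O(T^{-1/4-d/4}+b^{-1}T^{-7/8-d/2})$.
This is $O(b)$, because $b\ge T^{-1/4-d/4}$.
Equation~\eqref{L4} follows.

\textit{Initial state}.
At time zero, $S(f)$ is a sum of independent variables, each of size $O(T^{-d/2})$.
Its mean is $O(1/T)$ by summation by parts, and its variance is $\varsigma^2=\frac14(1-p^2e_z^2)\sum f^2$.
The Wasserstein distance between a sum of independent centered variables $\xi_x$ and the normal law of the same variance is at most $C\sum\mathbb E|\xi_x|^3/\sum\mathbb E\xi_x^2$ \cite{Chen11}.
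Thus $\ev{|S(f)|}_0=\sqrt{2/\pi}\,\varsigma+O(T^{-d/2})$.
We have $\sum f^2\lesssim T^{-d/2}$.
For $R=o(\sqrt T)$, the local central limit theorem gives $\sum f^2=[1+o(1)](8\pi\nu\tau)^{-d/2}$.
Since $e_z$ is uniform on $[-1,1]$, the average over directions produces $A_p$. $\square$

\section{Proof of the theorem}

Summing the singlet densities over a cube gives the operator identity
\begin{equation}
\sum_{x,y\in B}A^{0\dag}_{xy}A^0_{xy}=\Big(\frac{N_B}2-j_B\Big)\Big(\frac{N_B}2+j_B+1\Big)\ge\Big(\frac{N_B}2-j_B\Big)^2 .
\end{equation}
Hence $0\le n-\mu\le2(R^{-d}\sum_{|r|\le2R}g_r^s)^{1/2}$.
Under $\mathrm H(a)$, Lemmas 1 and 2 then imply
\begin{equation}
\frac1T\int_T^{2T}(n-\mu)\lesssim T^\eps\Big(\frac{T^{-a}+\mathcal E}T\Big)^{1/2}.
\label{local}
\end{equation}
The bounds $Q_r\le2D$ and $g_r\le2n$ give $\mathcal E\lesssim R^2T^{-a}$.
Take $R=\lceil T^{1/4}\rceil$, and combine Eq.~\eqref{local} with Lemma 4 and the monotonicity of $n$.
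The result is
\begin{equation}
n(2T)\lesssim T^{\eps-a/2-d/8}+Z .
\label{recursion}
\end{equation}

\textit{A first decay exponent}.--\
Use Eq.~\eqref{recursion} with $a=0$ and $g_*\lesssim n$.
For $m_i=n(2^i)\le1$, Eq.~\eqref{rate} and the Cauchy-Schwarz inequality give
\begin{equation}
m_{j+1}\le C2^{-j/16}+C\sum_{i=0}^j2^{-(j-i)/2}\sqrt{m_i(m_i-m_{i+1})} .
\end{equation}
Bound the square root by $\delta m_i+(m_i-m_{i+1})/\delta$.
Multiply by $q^j$, where $1<q\le2^{1/32}$, and sum over $j\le J$.
With $\mathcal S=\sum_{j\le J}q^jm_{j+1}$, we have $\sum_{i\le J}q^im_i\le1+q\mathcal S$.
Therefore
\begin{equation}
\mathcal S\le C_\delta+C'\Big(2\delta+\frac{q-1}\delta\Big)\mathcal S,
\end{equation}
where $C'$ is independent of $q$, $\delta$, and $J$.
Choosing first $\delta$ and then $q-1$ small bounds $\mathcal S$ uniformly in $J$.
This proves $\mathrm H(a)$ for $a=\log_2q>0$.

\textit{Improvement of the exponent}.--\
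Assume $\mathrm H(a)$ with $a>0$, and let $a'=141a/140$.
Lemma 3 gives $\int_S^{2S}\sqrt{Dg_*}\lesssim S^{1/2-a'}$.
Summing over dyadic $S$, we obtain
\begin{equation}
Z\lesssim\big(T^{-a'}+T^{-1/2}\tau_0^{1/2-a'}\big)\log T\lesssim\big(T^{-a'}+T^{-1/2}\big)\log T .
\label{Z}
\end{equation}
By Eq.~\eqref{recursion}, the hypothesis then holds for every exponent below $\min(a',a/2+d/8)$.
This function of $a$ is continuous and exceeds $a$ on $(0,d/4)$.
Hence $\mathrm H(a)$ holds for every $a<d/4$.

\textit{Density and domains}.--\
Fix $\eta>0$, let $T^{1/4+\eta}\le R=o(\sqrt T)$, and choose $a$ sufficiently close to $d/4$.
Then $b=o(T^{-d/4})$ and $a'>d/4$.
The first bound in Eq.~\eqref{Z} gives $Z=o(T^{-d/4})$ in both dimensions.
By Lemma 4,
\begin{equation}
\frac1T\int_T^{2T}\big|\mu-A_p(8\pi\nu\tau)^{-d/4}\big|=o(T^{-d/4}).
\label{mu}
\end{equation}

Now take $\eta=10^{-3}$, $R=\lceil T^{1/4+\eta}\rceil$, and $a=d/4-\eps$ with $\eps\ll\eta$.
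For $d=1$ we have $\mathcal E\lesssim R^2T^{-a}\lesssim T^{1/4+2\eta+\eps}$.
For $d=2$, Lemma 3 gives $\mathcal E\lesssim T^{\eps+2\eta-a/70}+T^{\eps-2\eta}$.
In both cases,
\begin{equation}
\mathcal E\lesssim T^{1-d/2-\eta}.
\label{E}
\end{equation}
The right-hand side of Eq.~\eqref{local} is thus $o(T^{-d/4})$, and Eq.~\eqref{mu} holds with $n$ in place of $\mu$.
By monotonicity, $n(\tau)$ lies between its averages over $[\tau,(1+\delta)\tau]$ and $[(1-\delta)\tau,\tau]$.
Letting $\tau\to\infty$ and then $\delta\to0$ proves (i).
Statement (iii) follows from (i) and Eq.~\eqref{mu}.

\textit{Correlators}.--\
Keep the last choice of $R$.
By (i), $nR^d\to\infty$ on every window, so
\begin{equation}
R^{-d}\sum_{|r|\le2R}g_r\ge R^{-2d}\ev{N_B(N_B-1)}\ge n^2-nR^{-d}\gtrsim T^{-d/2}.
\end{equation}
Apply Lemma 2 with $X=g$ and with $I'$ inside $(T,2T)$.
By Eq.~\eqref{E}, the term $\mathcal E$ is negligible, so $\int_{I'}\sum_{|r|\le r_\eps}g_r\gtrsim T^{1-d/2-\eps}$.
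We now use both bounds of Lemma 1, together with $\int_ID\lesssim T^{-d/4}$.
For any fixed $r\ne0$, they give
\begin{equation}
\int_T^{2T}g_r\gtrsim T^{1-d/2-2\eps},\qquad\int_T^{2T}g_r^s\lesssim T^{\eps-d/4}.
\end{equation}
Finally, $n_x=P_x+2D_x$, and $\bm S_x$ vanishes unless site $x$ is singly occupied.
Hence
\begin{equation}
\ev{P_0P_r}\ge g_r-8D,\qquad0\le\tfrac14\ev{P_0P_r}-\ev{\bm S_0\cdot\bm S_r}\le g_r^s .
\end{equation}
Since $\eps$ is arbitrary, the last two displays imply Eqs.~\eqref{saturation} and \eqref{positive} for all sufficiently large $T$.
This proves (ii). $\square$

\end{document}
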